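\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[authoryear,round]{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\tr}{tr}

\title{Consistency for the number of populations in Bayesian admixture models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The number of ancestral populations in an admixture model is commonly chosen by approximating its posterior distribution. We determine when the exact posterior is consistent, as the numbers of individuals and loci grow in proportion. The answer depends on the Dirichlet parameter $\alpha$ of the admixture proportions, and not on the prior for the number of populations. The posterior is consistent at every regular parameter sequence if and only if $\alpha=1$. For each other value, smaller or larger, there are correctly specified data on which it overestimates with probability tending to one. If $\alpha$ has a prior, the same criterion applies to the left endpoint of its support, so the uniform prior of the original \textsc{structure} model is inconsistent. We also bound the overestimate, and show that every fixed $\alpha$ is consistent when the true admixture proportions do not concentrate near a hyperplane.
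\end{abstract}

\maketitle

\section{Introduction}
\label{section:intro}

Admixture models describe each observed unit as a blend of a few latent sources. They are standard tools for genetic ancestry \citep{Pritchard}, text \citep{Blei}, and survey responses \citep{Erosheva}. Choosing the number of sources $K$ has been a persistent difficulty, and the rules in common use are a subject of debate \citep{Evanno,Janes,Lawson}.

The Bayesian solution is to compute the posterior on $K$. \citet{Pritchard} proposed this together with their model, and gave an approximation that they described as ad hoc. Much later work has been devoted to computing this posterior, or the marginal likelihoods that determine it \citep{Griffiths,Verity,Chen}. To our knowledge, it has remained open whether the posterior being approximated concentrates on the true $K$ when there are many individuals and many loci. The usual arguments do not apply, because the number of parameters grows with the data and a model with too many populations is singular.

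We answer this question when the ratio of loci to individuals converges to a positive constant. Write $\alpha$ for the parameter of the symmetric Dirichlet prior on the admixture proportions. We show that $\alpha=1$ gives consistency at every regular parameter sequence, and that no other value does. Both statements hold for any positive prior on $K$, with no upper bound or tail condition. For $\alpha<1$, the failure occurs in an ordinary situation: a large group of individuals who share the same mixed ancestry is enough to bring in an extra population.

After a review of earlier results, Section \ref{section:model} defines the model and Section \ref{section:consistency} states the main theorems. Section \ref{section:asymptotics} gives the marginal likelihood estimates on which they rest, and Section \ref{section:examples} gives the two counterexamples. Section \ref{section:discussion} discusses the scope of the results.

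\subsection{Background: Selecting the order of mixtures and admixtures}

\subsubsection*{Ordinary mixtures}
For a finite mixture with a prior on the number of components \citep{Richardson}, the posterior on that number is consistent at almost every parameter under identifiability conditions, whatever the Dirichlet parameter \citep{Nobile}. In an overfitted mixture, a small Dirichlet parameter is helpful, since it empties the surplus components \citep{Rousseau}. An admixture model has one weight vector for each individual. The behavior of the Dirichlet density near the boundary of the simplex therefore enters the marginal likelihood $n$ times, and the conclusions change.

\subsubsection*{Admixtures of fixed dimension}
\citet{Nguyen} obtained contraction rates for the population polytope over a fixed alphabet. \citet{Hayashi} found the leading term of the marginal likelihood for overfitted topic models with fixed numbers of documents and word types, under a bounded positive prior density. His result builds on that of \citet{Aoyagi} for reduced rank regression. These expansions come from the volume of the set of approximate factorizations of a fixed matrix. We need a bound on this volume that is uniform in both dimensions of the matrix and in $K$, and that allows an unbounded prior density.

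\subsubsection*{Other estimators}
One can also estimate $K$ from eigenvalues \citep{Patterson} or from anchor words \citep{Bing}. In all of our examples, thresholding the singular values of the data recovers $K$. The inconsistency we find is thus a property of the posterior, and is not caused by a weak signal.

\section{Model}
\label{section:model}

There are $n$ individuals and $L$ biallelic loci. The model is
\begin{align}
& K\sim p_K \mbox{ and } \alpha\sim\Lambda, \mbox{ independently}\notag\\
& q_1,\dotsc,q_n\sim\mathrm{Dirichlet}_k(\alpha,\dotsc,\alpha) \mbox{ independently, given $K=k$ and $\alpha$}\notag\\
& F_{j\ell}\sim\mathrm{Uniform}[0,1] \mbox{ independently for $j\le k$, $\ell\le L$, given $K=k$}\label{equation:model}\\
& X_{i\ell}\sim\mathrm{Binomial}\big(d,(QF)_{i\ell}\big) \mbox{ independently, given $Q,F$.}\notag
\end{align}
The matrix $Q$ has rows $q_i$, and $F$ contains the allele frequencies. The integer $d\geq1$ is fixed: $d=2$ gives diploid genotypes, and $d=1$ gives the grade of membership model for binary responses. We assume that $p_K(k)>0$ for all $k\geq 1$, and that $\Lambda$ is a distribution on a bounded interval $(0,b]$. Neither depends on $n$. Let
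\[ a=\inf\{t:\Lambda((0,t])>0\}. \]
If $\alpha$ is held fixed, then $a=\alpha$. \citet{Pritchard} take $\alpha$ uniform on $(0,10]$, for which $a=0$.

Throughout, $n\to\infty$ and $L/n\to\rho\in(0,\infty)$. We write $\|\cdot\|$ for the Euclidean or Frobenius norm, $\sigma_j$ for the $j$th largest singular value, $M^+$ for the pseudoinverse of $M$, and $J$ for a matrix of ones.

The data are generated from the last line of Equation \ref{equation:model}, with deterministic parameters depending on $n$. These are an $n\times k_0$ matrix $Q_0$ whose rows $q_{0i}$ are probability vectors, and a matrix $F_0\in[0,1]^{k_0\times L}$. The number $k_0$ is fixed. Put $P_0=Q_0F_0$. We call the sequence \emph{regular} if, for some $\delta>0$ and all large $n$,
\begin{align}\label{equation:regular}
\delta\le (P_0)_{i\ell}\le 1-\delta,\qquad \sigma_{k_0}(P_0)\ge\delta\sqrt{nL},\qquad \|P_0-J/2\|\ge\delta\sqrt{nL}.
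\end{align}
The second condition says that all $k_0$ populations are well represented and distinguishable. The third follows from it when $k_0\ge2$. For $k_0=1$ it keeps $P_0$ away from the prior mean, which a model with very large $K$ imitates closely.

Two subclasses will be useful. A regular sequence is \emph{interior} if the factorization can be chosen so that the entries of $Q_0$ are bounded away from zero. It is \emph{diffuse} if for each $\eta>0$ there is a $\tau>0$ such that, for all large $n$, no proper linear subspace of $\R^{k_0}$ has more than $\eta n$ of the rows $q_{0i}$ within distance $\tau$. By compactness, this holds whenever the empirical distribution of the rows converges weakly to a law with a density on the simplex.

We say that the posterior is \emph{consistent} if $p(K=k_0\mid X)\to1$ in probability.

\section{Consistency}
\label{section:consistency}

Our main result is the following characterization. Proofs are deferred to Appendix \ref{section:proofs}.

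\begin{theorem}\label{theorem:main}
Fix $\rho$, $p_K$, and $\Lambda$.
\begin{enumerate}
\item The posterior is consistent at every regular sequence if and only if $a=1$.
\item The posterior is consistent at every interior sequence if and only if $a\ge1$.
\item If $a>0$, the posterior is consistent at every diffuse sequence.
\end{enumerate}
\end{theorem}

The sequences here range over all values of $k_0$. The positive statements have a quantitative form. For $a>0$, define
\[ \theta=\min(a,1),\qquad \mu=\min(\theta,\rho),\qquad \omega=n^{-n/2}. \]

\begin{theorem}\label{theorem:rate}
Suppose $a>0$. At every regular sequence,
\begin{align}\label{equation:range}
p\Big(k_0\le K\le k_0+\frac{(k_0-1)\,|a-1|}{\mu}\;\Big|\;X\Big)\longrightarrow1
\end{align}
in probability. If $a=1$, or $a\ge1$ and the sequence is interior, or the sequence is diffuse, then with probability tending to one,
\begin{align}\label{equation:rate}
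p(K\ne k_0\mid X)\le\omega^{\mu-o(1)}.
\end{align}
\end{theorem}

The constant $\mu$ reflects two ways of hiding a surplus population. Every individual can give it a negligible weight, or its allele frequencies can be a combination of the others at every locus. Equation \ref{equation:range} shows that, for $a$ near $1$, inconsistency requires $k_0$ to be at least of order $1/|a-1|$. The examples in Section \ref{section:examples} attain this order.

\section{Asymptotics of the marginal likelihood}
\label{section:asymptotics}

Fix a regular sequence. Let $\Pi_k$ be the prior on $(Q,F)$ given $K=k$. Let $R_k$ be the marginal likelihood given $K=k$ divided by the true likelihood, so that $p(K=k\mid X)\propto p_K(k)R_k$. We use $c,C$ for positive constants that do not depend on $n$. Wherever $k$ is allowed to grow, they do not depend on $k$ either.

\subsection{Reduction to prior mass}

Let $h=n^{-1/2}$ and $\eps=h\log^3n$, so that $\omega=h^n$. For parameters with $k$ populations, define
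\[ S_k=\big\{\|QF-P_0\|\le\eps\sqrt{nL}\big\},\qquad T_k=\big\{\max_{i,\ell}|(QF-P_0)_{i\ell}|\le2h\big\}. \]

\begin{proposition}\label{proposition:reduction}
With probability tending to one, for all $k\le\log^3n$,
\begin{align}\label{equation:sandwich}
e^{-Cnk}\,\Pi_k(T_k)\le R_k\le e^{Cnk}\,\Pi_k(S_k)+e^{-n\log^2n}.
\end{align}
If $a>0$, then also, with probability tending to one,
\begin{align}\label{equation:tail}
\sum_{k>\log^3n}p_K(k)R_k\le e^{-n\log^{5/4}n}.
\end{align}
\end{proposition}

Comparing models through their prior mass near the truth is a standard method \citep{Ghosal}. Equation \ref{equation:tail} uses the testing argument of \citet{Schwartz}. The principle that a prior on model size needs no tail condition, except when the truth equals the prior mean, appears in \citet{Coram} for binary regression.

\subsection{Surplus populations}

The central estimate is the following. Here $o(k)$ denotes $k$ times a null sequence that does not depend on $k$.

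\begin{theorem}\label{theorem:mass}
Suppose $a>0$. Uniformly for $k_0<k\le\log^3n$,
\begin{align}\label{equation:mass}
\Pi_k(S_k)\le\omega^{\,k_0\rho+\theta(k_0-1)+(k-k_0)\mu-o(k)}.
\end{align}
If the sequence is diffuse, then for each fixed $k>k_0$, the term $\theta(k_0-1)$ can be replaced by $k_0-1$.
\end{theorem}

The proof freezes a few small matrices, including the Gram matrices of $Q$ and $F$, at negligible cost. The bilinear constraint defining $S_k$ then separates into quadratic constraints on $Q$ alone and on $F$ alone.

\subsection{The true number of populations}

When $k=k_0$, an approximate factorization differs from the true one essentially by a change of basis. Call a matrix $N$ \emph{admissible} if $N=Q^+Q_0$ for some $(Q,F)\in S_{k_0}$. For $x\in\R^{k_0}$, let
\[ \psi_\alpha(x)=\E\exp(-\|q-x\|^2/\eps^2),\qquad q\sim\mathrm{Dirichlet}_{k_0}(\alpha,\dotsc,\alpha). \]

\begin{proposition}\label{proposition:exact}
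For large $n$, every admissible $N$ has row sums equal to one and satisfies $\|N\|\le C$ and $\|N^{-1}\|\le C$. For the corresponding $(Q,F)$,
\begin{align}\label{equation:admissible}
\|F-NF_0\|\le C\eps\sqrt L,\qquad \|QN-Q_0\|\le C\eps\sqrt n.
\end{align}
Moreover, taking the supremum over admissible $N$ and positive $\alpha\in[a,b]$,
\begin{align}\label{equation:exact}
\Pi_{k_0}(S_{k_0})\le\omega^{k_0\rho-o(1)}\,\sup_{N,\alpha}\,\prod_{i=1}^n\psi_\alpha(q_{0i}N^{-1}).
\end{align}
\end{proposition}

\section{Examples of inconsistency}
\label{section:examples}

Fractions of individuals and of loci in this section are limits as $n\to\infty$. We write $e_1,\dotsc,e_{k_0}$ for the vertices of the simplex.

\subsection{A homogeneous admixed group}

\subsubsection*{Data}
Let $k_0\ge2$. Take any $F_0$ with entries in $[\delta,1-\delta]$ and $\sigma_{k_0}(F_0)\ge\delta\sqrt L$. A fraction $w\in(0,1)$ of the individuals share one fixed ancestry vector $z$, all of whose entries are positive. The others are unadmixed, with a positive fraction at each $e_j$.

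This sequence is regular. It is also interior: if $\bar f$ is the average row of $F_0$, then
\[ P_0=\frac{Q_0+\delta J/k_0}{1+\delta}\,\big(F_0+\delta(F_0-\one\bar f)\big), \]
and the second factor has entries in $[0,1]$.

\subsubsection*{Result}
The larger model can give the admixed group a population of its own. This moves the group to a vertex of the simplex, where a Dirichlet prior with $\alpha<1$ has excess mass.

\begin{theorem}\label{theorem:small}
If $w(1-a)(k_0-1)>a+\rho$, then $p(K>k_0\mid X)\to1$ in probability.
\end{theorem}

For the uniform prior on $\alpha$, the condition is $w(k_0-1)>\rho$. Two populations then suffice if the admixed individuals outnumber the loci by a fixed factor greater than one.

\subsection{Admixed groups on the boundary}

\subsubsection*{Data}
Let $k_0=3r$ and $\eta=1/(144r^2)$. Split the populations into sets $A_1,A_2,A_3$ of size $r$, and write $x(A)=\sum_{s\in A}x_s$. Let $z_j$ be the uniform probability vector on the complement of $A_j$.

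One sixth of the individuals have ancestry $z_j$, for each $j$. The other half are divided equally among the vectors $t_s=(1-\eta)e_s+\eta\one^\T/k_0$, for $s\le k_0$. The loci are divided equally among $k_0+6$ types. The corresponding columns $f$ of $F_0$ are those which act on row vectors $x$ with sum one by
\begin{align}\label{equation:loci}
xf=\tfrac12(x_s+\eta)\quad(s\le k_0),\qquad xf=\tfrac12\big(x(A_j)+\eta\,x(A_{j'})\big)\quad(j\ne j').
\end{align}
These columns have entries in $[0,1]$. The finitely many values in $P_0$ lie in $(0,1)$, and the ancestry types and the locus types each span $\R^{k_0}$. Hence the sequence is regular.

\subsubsection*{Result}
In every fit with $k_0$ populations, each of the three groups is forced to have $r$ nearly zero coordinates. A Dirichlet prior with $\alpha>1$ penalizes this, and three more populations remove the penalty.

\begin{theorem}\label{theorem:large}
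If $r(a-1)>6\rho$, then $p(K>k_0\mid X)\to1$ in probability.
\end{theorem}

\section{Discussion}
\label{section:discussion}

A small or estimated $\alpha$ may well improve the estimates of individual ancestry. Our results show that it also changes what the posterior on $K$ counts, since a sufficiently large homogeneous group can raise $K$ even when it is an exact blend of the other populations. Taking $\alpha=1$ removes this effect.

The results have limits. We have assumed that $L/n$ has a finite positive limit, that loci are unlinked, and that allele frequencies have independent uniform priors. We make no claim when one dimension is of much larger order than the other, for correlated frequency priors, or for multinomial topic models. Diffuse sequences with $a=0$ are also not covered. Finally, the decisive terms in the log marginal likelihood are of order $n\log n$, while our error terms can be of order $n\log\log n$ or larger, so the theorems do not say at what sample size these effects become visible.

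\appendix

\section{Estimates for Dirichlet probabilities}
\label{section:formulas}

Here $k$ is fixed and $q\sim\mathrm{Dirichlet}_k(\alpha,\dotsc,\alpha)$.

\subsubsection*{Lower bounds}
Uniformly for $\alpha$ in a compact subset of $(0,b]$ and $x$ in the simplex,
\begin{align}\label{equation:lower}
\Pr(\|q-x\|_1\le h)\ge
\begin{cases}
c\,h^{(k-1)\max(\alpha,1)}&\mbox{always,}\\
c(\tau)\,h^{k-1}&\mbox{if }\min_jx_j\ge\tau,\\
c\,h^{(k-1)\alpha}&\mbox{if $x$ is a vertex.}
\end{cases}
\end{align}
To see this, suppose $x_k$ is the largest coordinate, and restrict to the box $x_j\le q_j\le x_j+h/(2k)$ for $j<k$. For large $n$ we have $q_k\ge1/(2k)$ on this box, so its probability is at least $c\prod_{j<k}\int_{x_j}^{x_j+h/(2k)}t^{\alpha-1}dt$. The three bounds follow.

\subsubsection*{Upper bounds}
Now let $k=k_0$. Uniformly for $\alpha\in(0,b]$ and $x\in\R^k$,
\begin{align}\label{equation:upper}
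\psi_\alpha(x)\le
\begin{cases}
C\eps^{(k-1)\min(\alpha,1)}&\mbox{always,}\\
C(\tau)\,\eps^{k-1}&\mbox{if }\min_jx_j\ge\tau,\\
C\eps^{k-1+r(\alpha-1)}&\mbox{if $\alpha\ge1$ and $r$ coordinates of $x$ are $O(\eps)$.}
\end{cases}
\end{align}
Indeed, $\Gamma(k\alpha)/\Gamma(\alpha)^k\le C\alpha^{k-1}$. The regions $\{q_j\ge1/k\}$ cover the simplex, and the $j$th contributes at most
\[ C\Big(\sup_{t\ge1/k}e^{-(t-x_j)^2/\eps^2}\Big)\prod_{s\ne j}I(x_s),\qquad I(y)=\int_0^1\alpha t^{\alpha-1}e^{-(t-y)^2/\eps^2}dt. \]
The probability measure $\alpha t^{\alpha-1}dt$ gives mass at most $C\eps^{\min(\alpha,1)}$ to any interval of length $\eps$, so $I(y)\le C\eps^{\min(\alpha,1)}$. Its density is bounded on $[\tau/2,1]$, so $I(y)\le C(\tau)\eps$ for $y\ge\tau$. Rescaling $t$ gives $I(y)\le C\eps^\alpha$ for $y=O(\eps)$. Lastly, if $x_j=O(\eps)$, the supremum is smaller than every power of $\eps$.

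\section{Proofs}
\label{section:proofs}

Since $\|Q_0\|\le\sqrt n$ and $\|F_0\|\le\sqrt{k_0L}$, regularity implies
\begin{align}\label{equation:factors}
\sigma_{k_0}(Q_0)\ge\delta\sqrt{n/k_0},\qquad\sigma_{k_0}(F_0)\ge\delta\sqrt L.
\end{align}
We repeatedly use the bound $\Pr(Y\le y)\le e^y\,\E e^{-Y}$, and the fact that $\exp(O(n\log\log n))=\omega^{o(1)}$.

\begin{proof}[Proof of Proposition \ref{proposition:reduction}]
Let $g_x(p)=x\log p+(d-x)\log(1-p)$. Then $g_x''\le-1$ on $(0,1)$, and $g_x''\ge-C$ on $[\delta/2,1-\delta/2]$. The matrix $G$ with entries $g'_{X_{i\ell}}((P_0)_{i\ell})$ has independent, centered, uniformly bounded entries. Any such $n\times L$ matrix satisfies $\|G\|_\op\le C(\sqrt n+\sqrt L+t)$ with probability at least $1-2e^{-t^2}$ \citep[Theorem 4.4.5]{Vershynin}. We may therefore work on the event $\|G\|_\op\le C\sqrt n$.

The matrix $\Delta=QF-P_0$ has rank at most $k+k_0$, so
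\[ |\langle G,\Delta\rangle|\le\|G\|_\op\sqrt{k+k_0}\,\|\Delta\|\le Cnk+\|\Delta\|^2/4. \]
By Taylor's theorem, the log likelihood ratio is at most $Cnk-\|\Delta\|^2/4$. Outside $S_k$ we have $\|\Delta\|^2\ge L\log^6n$, so this is at most $-n\log^2n$ when $k\le\log^3n$. On $T_k$ we have $\|\Delta\|^2\le4L$, and the log likelihood ratio is at least $\langle G,\Delta\rangle-C\|\Delta\|^2\ge-Cnk$. Integration against $\Pi_k$ gives Equation \ref{equation:sandwich}.

For the tail, let $\Xi$ be the matrix of signs of $P_0-J/2$. By Equation \ref{equation:regular},
\[ D:=\langle\Xi,P_0-J/2\rangle\ge\delta^2nL. \]
Hoeffding's inequality shows that the event $\mathcal E=\{\langle\Xi,X/d-J/2\rangle\ge3D/4\}$ has true probability tending to one. We bound its probability under the model with $K=k>\log^3n$ and any $\alpha\ge a$.

Let $w_j=\sum_iQ_{ij}$ and $\tau=\log^{-3/2}n$. The moments of a Dirichlet coordinate satisfy $\E Q_{ij}^m\le\alpha(\alpha+1)\cdots(\alpha+m-1)/(k\alpha)^m$. Hence
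\[ \E e^{\theta kQ_{ij}/2}\le\big(1-\theta/(2\alpha)\big)^{-\alpha}\le2, \]
and so
\[ \Pr(\max_jw_j>\tau n)\le k\,2^ne^{-\theta k\tau n/2}\le e^{-cn\log^{3/2}n}. \]
Given $Q$ with $\max_jw_j\le\tau n$, the variable $\langle\Xi,QF-J/2\rangle=\langle Q^\T\Xi,F-J/2\rangle$ is a linear combination of independent centered uniforms. Its squared coefficients sum to at most $L\sum_jw_j^2\le\tau n^2L$. By Hoeffding's inequality, it exceeds $D/2$ with probability at most $e^{-cL/\tau}$. Likewise, given $(Q,F)$, the variable $\langle\Xi,X/d-QF\rangle$ is at least $D/4$ with probability at most $e^{-cnL}$.

Thus the model probability of $\mathcal E$ is at most $e^{-cn\log^{3/2}n}$, uniformly in $k>\log^3n$. This probability equals the true expectation of $1_{\mathcal E}R_k$. Summing against $p_K$ and applying Markov's inequality gives Equation \ref{equation:tail}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:mass}]
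We write $\lambda$ for a fixed power of $\log n$, which may change from line to line. Thus $k\le\lambda$ and $\lambda^{nk}=\omega^{-o(k)}$.

\emph{Step 1: Separating the constraints.}
For $(Q,F)\in S_k$, define
\[ A=Q^\T Q/n+\eps^2I,\qquad B=FF^\T/L+\eps^2I,\qquad U=Q_0^+Q,\qquad N=FF_0^+. \]
The eigenvalues of $A$ and $B$ lie in $[\eps^2,\lambda]$. By Equation \ref{equation:factors}, all four matrices have bounded entries, and the rows of $N$ have norm at most $1/\delta$.

The matrix $Q_\perp=Q-Q_0U$ is obtained from $Q$ by projecting out the column space of $P_0$. Similarly, $F_\perp=F-NF_0$ is obtained from $F$ by projecting out the row space of $P_0$. Applying these projections to $QF-P_0$ shows that $\|Q_\perp F\|$ and $\|QF_\perp\|$ are at most $\eps\sqrt{nL}$. We also have $Q_\perp^\T Q_\perp\preceq nA$, $F_\perp F_\perp^\T\preceq LB$, and $QN-Q_0=(QF-P_0)F_0^+$. Setting
\[ M_1=\eps^{-2}B+A^{-1},\qquad M_2=\eps^{-2}A+B^{-1}, \]
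we conclude that
\begin{align}\label{equation:separate}
\tr(Q_\perp M_1Q_\perp^\T)+\eps^{-2}\|QN-Q_0\|^2+\tr(F_\perp^\T M_2F_\perp)\le Cnk.
\end{align}

Partition $S_k$ into cells on which each entry of $A,B,U,N$ varies by at most $n^{-10}$. This requires at most $\exp(Ck^2\log n)\le e^n$ cells. Fix a nonempty cell, and from now on let $A,B,U,N$ be the matrices belonging to one of its points. Because $\|A^{-1}\|_\op$ and $\|B^{-1}\|_\op$ are at most $n$, Equation \ref{equation:separate} holds throughout the cell with these fixed matrices, after increasing $C$.

Its left side is now a sum of functions of single rows of $Q$ and single columns of $F$, which are independent given $\alpha$. Each column of $F$ contributes a Gaussian integral of size at most $\pi^{k/2}(\det M_2)^{-1/2}$. For $\alpha\in[a,b]$, the Dirichlet density with respect to $dq=dq_1\cdots dq_{k-1}$ is at most $\lambda^k\prod_jq_j^{\theta-1}$. Therefore
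\begin{align}\label{equation:cell}
\Pi_k(\mbox{cell})\le\lambda^{nk}(\det M_2)^{-L/2}\prod_{i=1}^n\int u_i(q)v_i(q)\prod_jq_j^{\theta-1}\,dq,
\end{align}
where
\[ u_i(q)=e^{-(q-q_{0i}U)M_1(q-q_{0i}U)^\T},\qquad v_i(q)=e^{-\|qN-q_{0i}\|^2/\eps^2}. \]

\emph{Step 2: The Dirichlet integrals.}
Let $\kappa=1/\log n$ and $\theta'=(\theta-\kappa)/(1-\kappa)$, so that $(1-\theta')(\kappa-1)=\theta-1$. Since $u_i,v_i\le1$, H\"older's inequality bounds the $i$th integral in Equation \ref{equation:cell} by
\[ \Big(\int u_i\,dq\Big)^{\theta'}Y_i^{1-\theta'},\qquad Y_i=\int v_i(q)\prod_jq_j^{\kappa-1}\,dq\le\frac{\Gamma(\kappa)^k}{\Gamma(k\kappa)}\le\lambda^k. \]
By eigenvalue interlacing, the restriction of $M_1$ to the hyperplane of vectors with sum zero has determinant at least $\det M_1/\|M_1\|_\op\ge\eps^2\det M_1/\lambda$. Hence $\int u_i\,dq\le\lambda^k\eps^{-1}(\det M_1)^{-1/2}$.

\emph{Step 3: The determinants.}
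Put $n'=\theta'n$ and $m=\min(n',L)$. Let $\nu_1\ge\cdots\ge\nu_k>0$ be the eigenvalues of $AB$. We have
\[ \det M_1\det A=\det M_2\det B=\prod_j(1+\nu_j/\eps^2). \]
Since $\det A$ and $\det B$ are at most $\lambda^k$, we also have $(\det A)^{n'/2}(\det B)^{L/2}\le\lambda^{nk}\prod_j\nu_j^{m/2}$. It follows that
\begin{align}\label{equation:product}
\Pi_k(\mbox{cell})\le\lambda^{nk}\,\eps^{-n'}\prod_{j=1}^k\frac{\nu_j^{m/2}}{(1+\nu_j/\eps^2)^{(n'+L)/2}}\;\prod_{i=1}^nY_i^{1-\theta'}.
\end{align}
Every factor in the product over $j$ is at most $\eps^m$. For $j\le k_0$, monotonicity of eigenvalues in the positive semidefinite order gives
\[ \nu_j\ge\sigma_j(QF)^2/(nL)\ge(\delta-\eps)^2, \]
so these $k_0$ factors are at most $e^{Cn}\eps^{n'+L}$. The total power of $\eps$ is thus $k_0L+(k_0-1)n'+(k-k_0)m$. Using $Y_i\le\lambda^k$ and summing over the cells proves Equation \ref{equation:mass}.

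\emph{Step 4: Diffuse sequences.}
Fix $k$ and $\eta>0$. Call $i$ \emph{good} if $q_{0i}$ is at distance greater than $\tau$ from the span of every set of fewer than $k_0$ rows of $N$. There are at most $2^k$ such spans. We can therefore choose $\tau>0$, independently of the cell, so that at least $(1-\eta)n$ indices are good for large $n$. We claim that
\begin{align}\label{equation:good}
Y_i\le C(\tau,k)\,\lambda^k\eps^{k_0-1}\quad\mbox{for good $i$.}
\end{align}

The region $\|qN-q_{0i}\|>\tau/4$ contributes less than any power of $\eps$. For any other $q$, let $H=\{j:q_j\ge\tau\delta/(4k)\}$. Writing $N_j$ for the rows of $N$, the point $\sum_{j\in H}q_jN_j$ is within $\tau/2$ of $q_{0i}$. So for each of the spans above, some $N_j$ with $j\in H$ is at distance greater than $\tau/2$ from it. Choosing rows one at a time, we obtain $H'\subset H$ of size $k_0$ whose rows have determinant at least $(\tau/2)^{k_0}$ in absolute value. Their smallest singular value is then bounded below.

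For each possible $H'$, integrate over the region where $q_j\ge\tau\delta/(4k)$ for all $j\in H'$. With the coordinates outside $H'$ held fixed, the remaining ones range over a slice of dimension $k_0-1$. On it, their weights $q_j^{\kappa-1}$ are bounded, and $v_i$ has integral at most $C(\tau,k)\eps^{k_0-1}$. Each coordinate outside $H'$ then contributes at most $1/\kappa$. This proves Equation \ref{equation:good}.

Substituting it into Equation \ref{equation:product} adds $(1-\eta)(1-\theta)(k_0-1)-o(1)$ to the exponent of $\omega$. As $\eta$ is arbitrary, the second assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:rate}]
Suppose each entry of $F$ is within $h$ of the corresponding entry of $F_0$, and $\|q_i-q_{0i}\|_1\le h$ for all $i$. Then $(Q,F)\in T_{k_0}$. The condition on $F$ has probability at least $h^{k_0L}$. Since $\Lambda([a,a+\eta])>0$ for every $\eta>0$, Equations \ref{equation:sandwich} and \ref{equation:lower} give, with probability tending to one,
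\begin{align}\label{equation:evidence}
R_{k_0}\ge\omega^{\,k_0\rho+(k_0-1)\max(a,1)+o(1)}.
\end{align}
For an interior sequence, the second case of Equation \ref{equation:lower} lets us replace $\max(a,1)$ by $1$. The same holds for a diffuse sequence, because all but an arbitrarily small fraction of the rows stay away from the coordinate hyperplanes.

For $k<k_0$, the set $S_k$ is eventually empty by Equation \ref{equation:regular}. By Proposition \ref{proposition:reduction}, these values of $k$, the values $k>\log^3n$, and the remainder in Equation \ref{equation:sandwich} contribute less than every fixed power of $\omega$ to $\sum_kp_K(k)R_k$.

For the other $k\neq k_0$, the exponent in Equation \ref{equation:mass} exceeds the one in Equation \ref{equation:evidence} by
\[ (k-k_0)\mu-(k_0-1)|a-1|-o(k). \]
For integers $k$ above the range in Equation \ref{equation:range}, this is eventually bounded below by a positive constant, uniformly in $k$. Since $\sum_kp_K(k)=1$, Equation \ref{equation:range} follows.

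If $a=1$, or if $a\ge1$ and the sequence is interior, the difference of exponents is $(k-k_0)\mu-o(k)\ge\mu-o(1)$. For a diffuse sequence the same is true for each fixed $k>k_0$, by the second part of Theorem \ref{theorem:mass}. For all $k$ beyond a fixed constant, the preceding display already exceeds $\mu$. This proves Equation \ref{equation:rate}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{proposition:exact}]
On $S_{k_0}$ we have $\sigma_{k_0}(QF)\ge(\delta-\eps)\sqrt{nL}$, so $\sigma_{k_0}(Q)\ge c\sqrt n$. Hence $N=Q^+Q_0$ is bounded, and $N\one=Q^+Q\one=\one$. Equation \ref{equation:admissible} follows from Equation \ref{equation:factors} and the identities
\[ F-NF_0=Q^+(QF-P_0),\qquad (QN-Q_0)F_0=Q(NF_0-F)+(QF-P_0). \]
It implies $\sigma_{k_0}(QN)\ge c\sqrt n$, so $N^{-1}$ is bounded.

The admissible matrices contain an $\eps$-net whose size is polynomial in $n$. Every $(Q,F)\in S_{k_0}$ satisfies
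\[ \eps^{-2}\|F-NF_0\|^2+\eps^{-2}\|Q-Q_0N^{-1}\|^2\le Cn \]
for some $N$ in this net. For fixed $N$ and $\alpha$, this event has prior probability at most
\[ e^{Cn}(\sqrt\pi\,\eps)^{k_0L}\prod_i\psi_\alpha(q_{0i}N^{-1}). \]
A union bound gives Equation \ref{equation:exact}.
\end{proof}

In the next two proofs we exhibit a fixed $k>k_0$ and constants $\beta<\beta'$ such that $\Pi_k(T_k)\ge\omega^{\beta+o(1)}$ and $\Pi_{k_0}(S_{k_0})\le\omega^{\beta'-o(1)}$. Since $S_j$ is eventually empty for $j<k_0$, Equation \ref{equation:sandwich} then gives $p(K\le k_0\mid X)\to0$ in probability.

\begin{proof}[Proof of Theorem \ref{theorem:small}]
The hypothesis implies $a<1$. Let $N$ be admissible. A positive fraction of the rows of $Q_0$ equal $e_j$, so Equation \ref{equation:admissible} places each row $e_jN^{-1}$ within $O(\eps)$ of the simplex. Thus the entries of $N^{-1}$ are at least $-O(\eps)$. Each column of $N^{-1}$ has norm at least $1/\|N\|$, so it contains an entry bounded below by a positive constant. Consequently, all coordinates of $zN^{-1}$ are bounded below by a positive constant. The first two cases of Equation \ref{equation:upper}, inserted in Equation \ref{equation:exact}, give
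\[ \beta'=k_0\rho+(k_0-1)\big(w+(1-w)a\big). \]

For $k=k_0+1$, append the row $zF_0$ to $F_0$. This gives an exact factorization of $P_0$ in which every individual is at a vertex. For each $\eta>0$, some compact subset of $(0,a+\eta]$ has positive $\Lambda$-measure. Perturbing the factorization as in the proof of Theorem \ref{theorem:rate}, and using the third case of Equation \ref{equation:lower}, we obtain
\[ \beta=(k_0+1)\rho+ak_0. \]
Finally, $\beta'-\beta=w(1-a)(k_0-1)-a-\rho>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:large}]
\emph{The model with $k_0$ populations.}
Let $N$ be admissible, with rows $N_s$. Each locus type has positive frequency and $F\ge0$. So Equations \ref{equation:admissible} and \ref{equation:loci} show that, for large $n$, all entries of $N$ are at least $-2\eta$, and
\begin{align}\label{equation:hexagon}
N_s(A_j)+\eta N_s(A_{j'})\ge-O(\eps)\qquad(j\ne j').
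\end{align}
Similarly, each ancestry type equals $yN+O(\eps)$ for some probability vector $y$.

Applying the last statement to $t_s$, we find a row of $N$ whose $s$th entry is at least $1-2\eta$. Its entries sum to one and are at least $-2\eta$, so its $\ell^1$ distance from $e_s$ is at most $12k_0\eta=1/(4r)$. Different $s$ give different rows. Since $\psi_\alpha$ is a symmetric function, we may relabel the rows so that $\|N_s-e_s\|_1\le1/(4r)$ for every $s$.

Choose probability vectors $y^{j}$ with $y^jN=z_j+O(\eps)$. Then $\|y^j-z_j\|_1\le1/(4r)+O(\eps)$, so $1/(5r)\le y^j_s\le1/r$ for $s\notin A_j$. Let $\{i,j,j'\}=\{1,2,3\}$ and $s\in A_i$. The ratio $y^j_s/y^{j'}_s$ lies in $[1/5,5]$, so $(y^j_s,y^{j'}_s)$ is a bounded nonnegative combination of $(1,\eta)$ and $(\eta,1)$. By Equation \ref{equation:hexagon},
\[ y^j_sN_s(A_j)+y^{j'}_sN_s(A_{j'})\ge-O(\eps). \]
Also $N_s(A_i)\ge3/4$. Summing over $s$ and using $z_j(A_j)=0$, we get
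\[ O(\eps)=\sum_{j=1}^3(y^jN)(A_j)\ge\frac34\sum_{i=1}^3y^i(A_i)-O(\eps). \]
Hence the $r$ coordinates of $z_jN^{-1}=y^j+O(\eps)$ that lie in $A_j$ are $O(\eps)$. Apply the third case of Equation \ref{equation:upper} to this half of the individuals, and the first case to the other half. Equation \ref{equation:exact} then gives
\[ \beta'=k_0\rho+k_0-1+r(a-1)/2. \]

\emph{The model with $k_0+3$ populations.}
Let $u_j$ be the uniform probability vector on $A_j$, and put $\tilde z_j=(1+\eta/2)z_j-(\eta/2)u_j$. The entries of $\tilde z_j$ lie in $[-\eta,1]$. Its sum over $A_j$ is $-\eta/2$, and its sum over each of the other two sets is $1/2+\eta/4$. So all the quantities in Equation \ref{equation:loci} lie in $[0,1]$ at $x=\tilde z_j$. If $V$ is the matrix with rows $e_1,\dotsc,e_{k_0},\tilde z_1,\tilde z_2,\tilde z_3$, it follows that $VF_0$ has entries in $[0,1]$.

Each ancestry type $x$ is a convex combination of the rows of $V$ with positive weight on every $e_s$. This is clear for $t_s$, and for $z_j$ it follows from
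\[ z_j=\frac12\,z_j+\frac12\cdot\frac{\tilde z_j+(\eta/2)u_j}{1+\eta/2}. \]
Thus $x$ is in the relative interior of the convex hull of the rows of $V$, and $x=q^*V$ for some strictly positive probability vector $q^*$. Near $q^*$, the Dirichlet density is bounded below uniformly for $\alpha\in[a,b]$. The map $q\mapsto qV$ has rank $k_0-1$ on the simplex, so $\Pr(\|qV-x\|_1\le h)\ge c\,h^{k_0-1}$.

If this event occurs for every individual, and each entry of $F$ is within $h$ of the corresponding entry of $VF_0$, then $(Q,F)\in T_{k_0+3}$. We may therefore take $\beta=(k_0+3)\rho+k_0-1$, and $\beta'-\beta=r(a-1)/2-3\rho>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:main}]
All the assertions of consistency follow from Equation \ref{equation:rate}. If $a<1$, Theorem \ref{theorem:small} with $w=1/2$ and $k_0$ sufficiently large gives an interior sequence at which the posterior is inconsistent. If $a>1$, Theorem \ref{theorem:large} with $r$ sufficiently large gives a regular one.
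\end{proof}

\end{document}
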